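# A short proof of Kuhn's contraction theorem for the Whitehead sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn deduced the Whitehead conjecture and the collapse of the Goodwillie tower of the circle from one theorem: certain self-maps $d_ks_k+s_{k-1}d_{k-1}$ of the spaces $QL_1(k)$ are equivalences. We give a short proof of this theorem at all primes. It uses no functor calculus, James–Hopf maps, transfers or Hecke algebras. It also removes the hypotheses that the $d_j$ be infinite loop maps and that the $s_j$ extend to natural transformations.

## 1. Introduction

Fix a prime $p$. Spaces are $p$-completed, homology has coefficients in $\mathbb F_p$, and $Q=\Omega^\infty\Sigma^\infty$. Let $V_k=(\mathbb Z/p)^k$, and let $T_k$ be the Thom space over $BV_k$ of the real regular representation. It is a suspension with an action of $GL(V_k)$. The Steinberg idempotent $e_k$ splits off a retract $L_1(k)$ with reduced homology $e_k\tilde H_*T_k$. Put
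$$X_k=QL_1(k).$$
Thus $X_0=QS^1$. Let $s_{-1}:S^1\to X_0$ be the inclusion and $d_{-1}:X_0\to S^1$ the infinite loop structure map.

**Theorem.** *Let $k\ge0$. For each $j\in\{k-1,k\}$ with $j\geq 0$, let*
$$d_j:X_{j+1}\to X_j,\qquad s_j:X_j\to X_{j+1}$$
*be maps of spaces, each nonzero on homology primitives in some degree less than $p^{j+2}$. Then*
$$d_ks_k+s_{k-1}d_{k-1}:X_k\to X_k$$
*is a homotopy equivalence.*

### Previous results

Kuhn proved the Whitehead conjecture at $p=2$ [K82], and with Priddy at all primes [KP]. Behrens [Be] proved the statement above at $p=2$ for the maps coming from symmetric products and from the Goodwillie tower of $S^1$.

The best previous result is Kuhn's main theorem [K15, Theorem 1.1]. It has the same conclusion as ours, under three hypotheses:

1. $d_j$ and $s_j$ are nonzero on primitives in degree $2p^{j+1}-j-2$.
2. $d_j$ is an infinite loop map.
3. $s_j$ extends to a natural transformation between certain functors on complex inner product spaces.

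Since $2p^{j+1}-j-2<p^{j+2}$, our theorem contains his, and shows that (2) and (3) are unnecessary.

To my knowledge, Kuhn's is the only earlier proof of his theorem. Arone, Dwyer and Lesh announced another approach to its two applications [ADL, Example 11.6]. Balderrama [Ba] revisits the Kahn–Priddy theorem, which concerns the first stage of the sequence. Nervo's work on the tower of the circle [Ne] takes [Be] and [K15] as input.

### What is new

The primitives of $H_*X_k$ split into levels according to Dyer–Lashof length. Kuhn computes $d_{j*}$ and $s_{j*}$ on every level, which requires (2) and (3). We need only show that $d_js_jd_j$ is *nonzero* on every level above $j$.

The new step is that nonvanishing passes from one level to the next, for any map of spaces (Proposition 6). The reason is that any map commutes with $p$th powers of even-degree Bocksteins of primitives, modulo Bocksteins of primitives (Lemma 5). This gives the following simplifications.

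| Used in [K15] | Used here instead |
|---|---|
| Weiss calculus, the multiplicative stable splitting of $QZ$, and the homology of James–Hopf maps | The Bockstein argument of §5 |
| The comparison of wreath product transfers with $GL_n$ transfers [K85], and the Mitchell–Priddy stable retraction | Not needed |
| Hecke algebras, their realization as endomorphism rings, and identities among their idempotents | One elementary lemma about flags (§3) |

Both proofs use the homology of $QZ$, the Steinberg module, and the standard theory of $H^*BV_n$ as an unstable module. We also use Quillen's detection theorem, in place of Nishida's formula for the Steenrod diagonal. These inputs are stated in §2. No result of [K15] is assumed.

The reduction to primitives, and the use of Steenrod linearity to restrict maps between levels, are Kuhn's ideas. The complex in §3 is classical; see [Lu]. Deriving global information about a map from low degrees, using coproducts and homology operations, follows the tradition of atomicity arguments such as [CPS].

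## 2. Standard facts

The Steenrod algebra $\mathcal A$ acts on homology, lowering degrees, and $\beta$ is the Bockstein. The letter $E$ denotes a finite-dimensional $\mathbb F_p$-vector space. We ignore completions in homology calculations.

### (A) Dyer–Lashof operations

See [CLM, Part I] and [BMMS, Chapters II and IX]. Let $Z$ be a connected retract of a suspension, with homology of finite type. The primitives of the graded commutative Hopf algebra $H_*QZ$ are
$$PH_*QZ=\bigoplus_{m\ge0}R_mZ,$$
where the $\mathcal A$-submodule $R_mZ$ is spanned by the $m$-fold Dyer–Lashof operations on $R_0Z=\tilde H_*Z$. The operations are linear.

Start from a homogeneous basis of $R_0Z$. As $y$ runs through the basis of $R_mZ$, the following elements form the admissible basis of $R_{m+1}Z$:
$$
\begin{array}{lll}
Q^sy, & |y|\le s\le 2t & (p=2),\\
\beta^\epsilon Q^sy, & \epsilon\in\{0,1\},\quad |y|+\epsilon\le 2s,\quad s\le pt-\delta & (p\text{ odd}).
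\end{array}
$$
Here $Q^t$, respectively $\beta^\delta Q^t$, is the outermost operation in $y$. There is no upper bound on $s$ when $m=0$. For $|y|$ even, the element of lowest degree in this list is $y^p$. For $p=2$ we have $\beta Q^s=(s-1)Q^{s-1}$.

Write $D_rY=E\Sigma_{r+}\wedge_{\Sigma_r}Y^{\wedge r}$. Then $R_mZ$ is naturally a submodule of $\tilde H_*D_{p^m}Z$. For any based $Y$, the homology $\tilde H_*D_{p^m}Y$ is spanned by products and by $m$-fold operations on $\tilde H_*Y$. The suspension map $\Sigma D_rY\to D_r\Sigma Y$, induced by the diagonal $S^1\to S^r$, kills products and commutes with the operations up to sign.

### (B) Group cohomology

**(B1)** $H^*BE$ is injective among unstable $\mathcal A$-modules (Carlsson, Miller, Lannes–Zarati; see [Sch, Chapter 3]).

**(B2)** For a finite group $G$, the maps $\alpha^*$ form a basis of $\operatorname{Hom}_{\mathcal A}(H^*BG,H^*BE)$, as $\alpha$ runs through the conjugacy classes of homomorphisms $E\to G$. This is Lannes' extension of a theorem of Adams, Gunawardena and Miller. It is the degree-zero part of the calculation of $T_EH^*BG$; see [La] and [Sch, Chapter 3].

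**(B3)** The homology of the group $V_k^r\rtimes\Sigma_r$ is spanned by the images of the homology of its elementary abelian $p$-subgroups [Q, §3].

**(B4)** Every nonzero $\mathcal A$-submodule of $H^*BE$ contains a non-nilpotent element of even degree.

The last fact is elementary. For $p=2$, take a square. For $p$ odd, write $H^*BE=\Lambda(x_j)\otimes\mathbb F_p[y_j]$. The Milnor primitives act as $\sum_j y_j^{p^i}\partial/\partial x_j$. They lower exterior degree, so some nonzero element of the submodule is killed by all of them. Since $\det(y_j^{p^i})\neq0$ for $0\le i<\dim E$, this element is killed by every $\partial/\partial x_j$. It is therefore a polynomial in the $y_j$.

### (C) The Steinberg module

Let $\mathrm{Fl}_k(E)$ be the vector space whose basis is the set of flags
$$0=F_0\subset F_1\subset\dots\subset F_k\subseteq E,\qquad \dim F_i=i.$$
For independent vectors $v_1,\dots,v_k$, define the *symbol*
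$$[v_1,\dots,v_k]=\sum_{\pi\in\Sigma_k}\operatorname{sgn}(\pi)\,\bigl(\langle v_{\pi1}\rangle\subset\langle v_{\pi1},v_{\pi2}\rangle\subset\cdots\bigr).$$
Let $C_k(E)\subseteq \mathrm{Fl}_k(E)$ be the span of the symbols.

If $\dim H=k$, then $C_k(H)$ is the Steinberg module $\mathrm{St}(H)$. We use the following classical properties [St]; see also [MP].

- It is a simple projective $\mathbb F_p[GL(H)]$-module.
- It is spanned by the translates of $[v_1,\dots,v_k]$ under the upper triangular matrices in that basis.
- It is isomorphic to $e_k\mathbb F_p[\operatorname{Iso}(H,V_k)]$, naturally for isomorphisms of $H$.

Sorting flags by their largest subspace gives
$$C_k(E)=\bigoplus_{H\subseteq E,\ \dim H=k}\mathrm{St}(H).$$

## 3. A lemma about flags

Forgetting $F_k$ defines $\partial:C_k(E)\to C_{k-1}(E)$, where $C_{-1}(E)=0$. On symbols,
$$\partial[v_1,\dots,v_k]=\sum_i(-1)^{k-i}[v_1,\dots,\widehat{v_i},\dots,v_k],$$
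so $\partial^2=0$.

**Lemma 1.** *Let $E\ne0$.*

*(a) The complex $(C_*(E),\partial)$ is exact.*

*(b) Every $GL(E)$-map $C_{k+1}(E)\to\mathrm{Fl}_k(E)$ is a scalar multiple of $\partial$.*

*Proof.* (a) Fix $v\neq0$ in $E$. The element $\partial[v]$ spans $C_0(E)$, so let $k\ge1$. If $v\notin\langle v_1,\dots,v_k\rangle$, then $\partial[v_1,\dots,v_k,v]$ is $[v_1,\dots,v_k]$ plus a combination of symbols containing $v$. Hence every cycle is homologous to a cycle $c$ supported on flags with $v\in F_k$. We show that $c=0$.

Forgetting $F_i$ kills every symbol when $1\le i<k$, because the terms cancel in pairs. Forgetting $F_k$ kills $c$, because $c$ is a cycle. So for each flag in the support of $c$ and each $1\le i\le k$, the support contains another flag differing from it only in $F_i$.

If $c\ne0$, choose a flag in its support for which the first index $i$ with $v\in F_i$ is as large as possible. Then $F_i=F_{i-1}+\langle v\rangle$. A flag differing only in $F_i$ therefore does not contain $v$ at stage $i$. This contradicts maximality if $i<k$, and the support condition if $i=k$.

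(b) Let $f$ be such a map. For a subspace $H$ of dimension $k+1$ and a flag $F$, let $\lambda_{H,F}:\mathrm{St}(H)\to\mathbb F_p$ be the coefficient of $F$ in $f(-)$.

Choose a basis of $E$ such that $H$ and all the $F_i$ are spanned by subsets of it. Order the basis vectors $v_0,\dots,v_k$ in $H$ so that each $F_i\cap H$ is spanned by an initial segment. An automorphism of $H$ preserving all the $F_i\cap H$, extended by the identity on the other basis vectors, fixes $F$. It therefore preserves $\lambda_{H,F}$. This applies to upper triangular matrices, so by (C) the functional $\lambda_{H,F}$ is determined by
$$a=\lambda_{H,F}[v_0,\dots,v_k].$$

Suppose $F_k\not\subseteq H$. Then $F_k\cap H\subseteq\langle v_0,\dots,v_{k-2}\rangle$, so $\lambda_{H,F}$ is invariant under $GL(\langle u,v\rangle)$, where $u=v_{k-1}$ and $v=v_k$. We have
$$[\dots,u,v]=[\dots,u,u+v]+[\dots,u+v,v].$$
Indeed, $[\dots,u,v]=A(u)-A(v)$, where $A(u)$ collects the terms in which $u$ precedes $v$; these terms depend on $v$ only through the plane $\langle u,v\rangle$. The relation gives $a=2a$, so $\lambda_{H,F}=0$.

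The pairs $(H,F)$ with $F_k\subseteq H$ form one $GL(E)$-orbit. So $f$ is determined by one scalar. Finally, $\partial\neq0$ whenever $C_{k+1}(E)\neq0$. ∎

## 4. From primitives to flags

Write
$$PH_*X_k=\bigoplus_{n}P_k^n,\qquad P_k^n=R_{n-k}L_1(k)\cong e_kR_{n-k}T_k,$$
with $P_k^n=0$ for $n<k$. The last isomorphism comes from linearity of the operations. We call $n$ the *level*. Level $n$ lies in degrees at least $p^n$, because $\tilde H_*T_k$ starts in degree $p^k$ and each operation multiplies degree by at least $p$.

For an $\mathcal A$-module $M$, put
$$M[E]=\operatorname{Hom}_{\mathcal A}(\Sigma H_*BE,M).$$
This is covariant in $M$ and contravariant in $E$.

**Proposition 2.** *(a) The dual of $\Sigma^{-1}P_k^n$ is unstable, and $P_k^n$ is spanned by the images of the maps in $P_k^n[V_n]$.*

*(b) There is a $GL(E)$-isomorphism*
$$P_k^n[E]\cong\bigoplus_{H\subseteq E,\ \operatorname{codim}H=n-k}e_k\mathbb F_p[\operatorname{Epi}(H,V_k)].$$
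*When $n=k$, restriction to a subspace $E'\subseteq E$ is induced by sending $\phi$ to $\phi|_{E'}$ if this is onto, and to $0$ otherwise.*

*Proof.* Put $V=V_k$, $r=p^{n-k}$ and $R=R_{n-k}T_k$. We compute with $R$ and then apply $e_k$.

Let $G=V^r\rtimes\Sigma_r$ be the automorphism group of the free $V$-set $S=V\times\{1,\dots,r\}$. Write $\mathbb R^S=\mathbb R\oplus W$, where $\mathbb R$ consists of the constant functions. Then $D_r(BV_+)=BG_+$ and $D_rT_k=\Sigma BG^W$. The inclusions $\mathbb R\subseteq\mathbb R^r\subseteq\mathbb R^S$ factor the suspension of the zero section $z:BG_+\to BG^W$ as
$$\Sigma D_r(BV_+)\to D_r(\Sigma BV_+)\to D_rT_k.$$
The map $\Sigma BV_+\to T_k$ is onto in homology, since the Euler class of the reduced regular representation of $V$ is not a zero divisor. So by (A), the image of $\Sigma z_*$ is exactly $R$. In particular, the dual of $\Sigma^{-1}R$ embeds in $H^*BG$ and is unstable.

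By (B1) and (B2), $R[E]$ is spanned by the maps $\theta_\alpha=\Sigma(z_*\alpha_*)$ for $\alpha:E\to G$. Call $\alpha$ *transitive* if it makes $E$ act transitively on $S$. If $\alpha$ is not transitive, then $E$ fixes a nonzero vector of $W$. The zero section over $BE$ is then null, and $\theta_\alpha=0$.

A transitive abelian group of permutations of $S$ has order $|S|=p^n$. So (B3) completes the proof of (a).

Next we show that the $\theta_\alpha$, indexed by conjugacy classes of transitive $\alpha$, are independent. Let $K$ be the fraction field of the polynomial ring $H^*BE/(\text{nilpotents})$, and let $\bar\alpha:H^*BG\to K$ be the ring map induced by $\alpha$. Nonconjugate homomorphisms give distinct ring maps, by (B2) and by (B4) applied to the image of $\alpha^*-\alpha'^*$.

Let $\chi$ be the Euler class of $W\otimes\mathbb C$. The image of $z^*$ contains $\chi H^*BG$, since the zero section of $W\otimes\mathbb C$ factors through $z$. A relation $\sum a_\alpha\theta_\alpha=0$ therefore gives
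$$\sum_\alpha a_\alpha\,\bar\alpha(\chi)\,\bar\alpha(y)=0\qquad\text{for all }y\in H^*BG.$$
For transitive $\alpha$, the element $\bar\alpha(\chi)$ is a product of Chern classes of nontrivial characters of $E$, so it is nonzero. Dedekind's lemma on the independence of distinct ring maps to a field gives $a_\alpha=0$.

Finally, conjugacy classes of transitive $\alpha$ correspond to pairs $(H,\phi)$, where $H\subseteq E$ has index $r$ and $\phi:H\to V$ is onto. Here $H$ is the stabilizer of a $V$-orbit, $\phi$ is its action on that orbit, and the pair recovers the $(E\times V)$-set $S$ as $E\times_HV$. The group $GL(V)$ acts by composition with $\phi$. Applying $e_k$ gives (b), including the description of restriction. ∎

In particular, by (C),
$$P_k^n[E]=0\ \text{ if }\dim E<n,\qquad\quad P_k^n[V_n]\cong C_k(V_n).$$

By the first formula and Proposition 2(a), **an $\mathcal A$-linear map cannot raise the level**. For a map of spaces $f:X_a\to X_b$, let
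$$f^{(n)}:P_a^n\to P_b^n$$
be the level-preserving component of $f_*$, and let
$$f^{[n]}:C_a(V_n)\to C_b(V_n)$$
be the $GL(V_n)$-map that it induces. Both constructions respect composition, because levels cannot rise. They respect sums, because $(f+g)_*=f_*+g_*$ on primitives. Proposition 2(a) also gives
$$f^{[n]}=0\iff f^{(n)}=0,\qquad\quad f^{[n]}\text{ onto}\implies f^{(n)}\text{ onto}.\tag{1}$$

We need to exclude just one level-lowering component. The next statement is [K15, Lemma 3.1], quoted there from earlier work. Here it follows from Lemma 1.

**Lemma 3.** *For $j\ge0$, $\operatorname{Hom}_{\mathcal A}(P_{j+1}^{j+1},P_j^j)=0$.*

*Proof.* Let $E$ have basis $v_0,\dots,v_j$. Apply $(-)[E]$ to such a map, and sort the epimorphisms $E\to V_j$ by their kernels. This gives a $GL(E)$-map
$$\psi:\mathrm{St}(E)\to\bigoplus_{\text{lines }\ell\subseteq E}\mathrm{St}(E/\ell).$$
Taking preimages in $E$ embeds the target in $\mathrm{Fl}_j(E)$, the space spanned by complete flags. By Lemma 1(b), $\psi=a\partial$ for some scalar $a$. Sorting flags by their lines gives
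$$\psi[v_0,\dots,v_j]=a\sum_i(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_j],$$
where the $i$th term is read in $\mathrm{St}(E/\langle v_i\rangle)$.

Restrict to $E'=\langle v_1,\dots,v_j\rangle$. By Proposition 2(b), this kills the terms with $i\ge1$ and is injective on $\mathrm{St}(E/\langle v_0\rangle)$. But the result must be zero by naturality, since $P_{j+1}^{j+1}[E']=0$. So $a=0$, and the original map vanishes by Proposition 2(a). ∎

## 5. Nonvanishing passes to the next level

Let $Z$ and $Z'$ be spaces as in (A).

**Lemma 4.** *The map $y\mapsto y^p$ induces an isomorphism from the even-degree part of $R_mZ$ to the homology of $(R_{m+1}Z,\beta)$. In particular, this homology vanishes in odd degrees.*

*Proof.* Use the basis in (A). When $2s>|y|$, the Bockstein sends $Q^sy$ to $\beta Q^sy$ for $p$ odd, and $Q^{2s}y$ to $Q^{2s-1}y$ for $p=2$. This pairs off all basis elements except the cycles $y^p$ with $|y|$ even. For $p=2$, the pairing uses that the upper bound $2t$ is even. Since $y\mapsto y^p$ is linear, the lemma follows. ∎

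**Lemma 5.** *Let $f:QZ\to QZ'$ be any map of spaces. Let $w$ be a primitive of odd degree, and put $x=\beta w$. Then*
$$f_*(x^p)-f_*(x)^p\in\beta(PH_*QZ').$$

For $p=2$ this is immediate: $f_*(wx)-f_*(w)f_*(x)$ is primitive, and its Bockstein is the required difference. The following argument works at every prime.

*Proof.* Extend scalars to $\mathbb F_p[t]/(t^p)$, and put
$$\varepsilon=\sum_{i<p}\frac{x^it^i}{i!},\qquad g=f_*(\varepsilon),\qquad b=f_*(w\varepsilon).$$
Since $w$ and $x$ are primitive and $f_*$ is a coalgebra map,
$$\Delta g=g\otimes g,\qquad \Delta b=b\otimes g+g\otimes b.$$
The element $g$ has constant term $1$ and coefficients of even degree, so it is central and invertible. It follows that the coefficients of $bg^{-1}$ are primitive.

Write $'$ for $d/dt$. We have $\beta\varepsilon=0$. Since $(p-1)!=-1$, we also have
$$\beta(w\varepsilon)=x\varepsilon=\varepsilon'-x^pt^{p-1}.$$
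Therefore
$$\beta(bg^{-1})=g'g^{-1}-f_*(x^p)\,t^{p-1}.\tag{2}$$
Factor $g=\prod_{i=1}^{p-1}(1+a_it^i)$ by solving successively for the $a_i$. Then $a_1=f_*(x)$, and
$$g'g^{-1}=\sum_{i=1}^{p-1}\sum_{j\ge1}(-1)^{j-1}\,i\,a_i^j\,t^{ij-1}.$$
As $p$ is prime, only $(i,j)=(1,p)$ contributes to $t^{p-1}$, and its contribution is $f_*(x)^p$. Now take the coefficient of $t^{p-1}$ in (2). ∎

**Proposition 6.** *Let $f:X_a\to X_b$ be any map of spaces, and let $n>b$. If $f^{(n)}\ne0$, then $f^{(n+1)}\ne0$.*

*Proof.* We first find $w\in P_a^n$ of odd degree with $f^{(n)}(\beta w)\ne0$.

By Proposition 2(a), choose $\theta\in P_a^n[V_n]$ with $f^{(n)}\theta\neq0$. Desuspending and dualizing $f^{(n)}\theta$ gives a nonzero map
$$\psi:N\to H^*BV_n,$$
where $N$ is the unstable module dual to $\Sigma^{-1}P_b^n$. By (B4), some $u\in N$ of even degree $2i$ has $\psi(u)^p\ne0$. Put $v=\mathcal P^iu$, or $v=Sq^{2i}u$ if $p=2$. Then $\psi(v)=\psi(u)^p\ne0$, and $\beta v=0$ by instability.

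Since $n>b$, Lemma 4 shows that $N$ has no Bockstein cohomology in even degrees. So $v\in\beta N$, and $\psi\beta$ is nonzero in degree $2pi-1$. Dually, $\beta f^{(n)}\theta$ is nonzero in degree $2pi+1$. This gives the required $w$.

Put $x=\beta w$ and $y=f^{(n)}(x)\ne0$. The class $f_*(x)$ is $y$ plus terms of lower level. Taking $p$th powers is additive and raises levels by one, so the level $n+1$ component of $f_*(x)^p$ is $y^p$. Since $\beta$ preserves levels, Lemma 5 gives
$$f^{(n+1)}(x^p)\equiv y^p\pmod{\beta P_b^{n+1}}.$$
By Lemma 4, $y^p\notin\beta P_b^{n+1}$. Hence $f^{(n+1)}(x^p)\neq0$. ∎

## 6. Proof of the theorem

**Step 1.** *For $j\in\{k-1,k\}$ with $j\ge0$, we have $(d_js_jd_j)^{[n]}\neq0$ for all $n\ge j+1$.*

In degrees below $p^{j+2}$, only levels at most $j+1$ occur. The map $s_{j*}$ kills $P_j^j$, because it cannot raise the level. The map $d_{j*}$ has no component from $P_{j+1}^{j+1}$ to $P_j^j$, by Lemma 3. The hypotheses therefore give $s_j^{(j+1)}\neq0$ and $d_j^{(j+1)}\neq0$.

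By (1), the map
$$s_j^{[j+1]}:C_j(V_{j+1})\to\mathrm{St}(V_{j+1})$$
is nonzero. Its target is simple and projective, so it has an equivariant section. By Lemma 1(b) and (1), $d_j^{[j+1]}$ is a nonzero multiple of that section. Hence $(d_js_jd_j)^{[j+1]}\ne0$. The claim follows by induction, applying Proposition 6 and (1) to $d_js_jd_j:X_{j+1}\to X_j$.

**Step 2.** *For $h=d_ks_k+s_{k-1}d_{k-1}$, every $h^{(n)}$ is bijective.*

Level $0$ occurs only when $k=0$. There $P_0^0=H_1QS^1$ and $P_1^0=0$, so $h^{(0)}$ is the identity.

Let $n\geq1$, and work in the exact complex $C_*(V_n)$. By Lemma 1(b), $d_j^{[n]}=\mu_j\partial$ for some scalar $\mu_j$. Put $\sigma_j=\mu_js_j^{[n]}$. Applying Lemma 1(b) again, together with Step 1, gives
$$h^{[n]}=\partial\sigma_k+\sigma_{k-1}\partial,\qquad\quad \partial\sigma_j\partial=\lambda_j\partial\quad\text{with }\lambda_j\ne0.$$
These formulas also hold in the two degenerate cases, with $\sigma_j=0$ and $\lambda_j=1$. If $n\le j$, then $C_{j+1}(V_n)=0$. If $j=-1$, then $C_{-1}(V_n)=0$, and $(s_{-1}d_{-1})_*$ vanishes in degrees above $1$.

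Suppose $h^{[n]}c=0$. Applying $\partial$ gives $\lambda_{k-1}\partial c=0$. By exactness, $c=\partial c'$ for some $c'$. Then
$$0=h^{[n]}c=\partial\sigma_k\partial c'=\lambda_kc,$$
so $c=0$. Thus $h^{[n]}$ is an injective endomorphism of a finite-dimensional space, and so is onto. By (1), $h^{(n)}$ is onto. It is bijective because $P_k^n$ has finite type.

**Step 3.** On primitives, $h_*$ is triangular with respect to level, with bijective diagonal blocks. So it is injective on primitives. A nonzero element of least degree in the kernel of a map of connected coalgebras is primitive. Hence $h_*$ is injective on $H_*X_k$, and it is bijective by finite type. Since $X_k$ is a connected $p$-complete H-space, $h$ is a homotopy equivalence. ∎
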